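\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{sa}[theorem]{Standing Assumption}

\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}
\title{Relatively hyperbolic groups acting improperly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend both main theorems of Groves and Manning on improper cubical actions from hyperbolic groups to relatively hyperbolic groups. For a cocompact action on a CAT$(0)$ cube complex, the hyperplane stabilizers are relatively quasi-convex exactly when the cell stabilizers are (Theorem~\ref{t:QC}). If, in addition, the cell stabilizers and peripheral subgroups are virtually compact special, and a separability condition holds inside the peripheral subgroups, then the whole group is virtually compact special (Theorem~\ref{t:main}). The condition is automatic for virtually abelian peripheral subgroups and for relatively geometric actions. The main tool is a converse to the Malnormal Special Quotient Theorem (Theorem~\ref{t:unfill}).
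\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are two basic ways to prove that a hyperbolic group is virtually special. One can make it act properly and cocompactly on a CAT$(0)$ cube complex and quote Agol \cite{Agol}, or cut it along quasi-convex subgroups and quote Wise \cite{Wise}. Groves and Manning showed that these are extreme cases of one theorem: it is enough to have a cocompact action on a CAT$(0)$ cube complex whose cell stabilizers are quasi-convex and virtually special \cite[Theorem D]{GM23}. Our main result, Theorem~\ref{t:main}, extends their theorem to relatively hyperbolic groups. It also says more about hyperbolic groups, because it allows certain distorted stabilizers; see Subsection~\ref{ss:examples}.

Our first result compares the two kinds of stabilizers. The case $\mc P=\emptyset$ is \cite[Theorem A]{GM23}.

\begin{thmA}\label{t:QC}
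Let $(G,\mc P)$ be relatively hyperbolic, and let $G$ act cocompactly on a CAT$(0)$ cube complex. If one of the following families consists of relatively quasi-convex subgroups, then so do the other two:
\begin{enumerate}
\item the hyperplane stabilizers;
\item the vertex stabilizers;
\item the cell stabilizers.
\end{enumerate}
\end{thmA}

Nothing is assumed about how the peripheral subgroups act. Earlier relative results concern trees \cite{BW} and relatively geometric actions \cite{EGN}.

To obtain specialness we need the peripheral subgroups to have enough finite quotients.

\begin{definition}
An action of $G$ on a CAT$(0)$ cube complex is \emph{peripherally separable} if, for every $P\in\mc P$, every hyperplane $W$ and every cell $\sigma$, the group $P\cap\Stab(W)$ and all finite-index subgroups of $P\cap\Stab(\sigma)$ are separable in $P$.
\end{definition}

\begin{thmA}\label{t:main}
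Let $G$ be hyperbolic relative to virtually special subgroups. Suppose that $G$ has a cocompact, peripherally separable action on a CAT$(0)$ cube complex whose cell stabilizers are relatively quasi-convex and virtually special. Then $G$ is virtually special.
\end{thmA}

The case $\mc P=\emptyset$ is \cite[Theorem D]{GM23}. The hypothesis that the peripheral subgroups be virtually special is necessary, by \cite[Theorem 1.1]{SW}. We do not know whether peripheral separability can be omitted, but it is automatic in two important settings. Recall that a subgroup is \emph{full} if it meets each conjugate of each $P\in\mc P$ in a finite or finite-index subgroup. A cocompact action is \emph{relatively geometric} \cite{EG} if each $P\in\mc P$ fixes a point and each infinite cell stabilizer has finite index in a conjugate of some $P\in\mc P$.

\begin{corA}\label{c:cases}
Let $(G,\mc P)$ be relatively hyperbolic, and let $G$ act cocompactly on a CAT$(0)$ cube complex with relatively quasi-convex, virtually special cell stabilizers. Then $G$ is virtually special in each of the following cases:
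\begin{enumerate}
\item each $P\in\mc P$ is virtually abelian;
\item each $P\in\mc P$ is virtually special and fixes a point, and the cell stabilizers are full.
\end{enumerate}
In particular, a group acting relatively geometrically on a CAT$(0)$ cube complex is virtually special if and only if its peripheral subgroups are.
\end{corA}

\begin{proof}
All subgroups of a finitely generated virtually abelian group are separable, which deals with (1). In case (2), $P\cap\Stab(W)$ fixes the projection to $W$ of a point fixed by $P$, so it stabilizes a cube $\tau$ crossed by $W$. It then has finite index in $P\cap\Stab(\tau)$. Thus every subgroup which has to be separated is finite or of finite index in the residually finite group $P$.
\end{proof}

For \emph{proper} cocompact actions, virtual specialness of relatively hyperbolic groups was proved by Reyes \cite{Reyes} and by Groves--Manning \cite{GM22}. They also assume separability of certain double cosets in the peripheral subgroups, and they reach the stronger conclusion that the given action is virtually special. Wise treats splittings of groups which are hyperbolic relative to virtually abelian subgroups in \cite[Chapter 15]{Wise}. For various improper actions with elliptic peripheral subgroups, virtually special Dehn fillings and separability properties are obtained in \cite{EG,GM22} and in the appendix to \cite{LR}. As far as we know, the passage from such fillings back to $G$ has not been available in general. Our proofs use \cite[Theorem D]{GM23} and the theorem of Reyes and Groves--Manning, and give no new proof of either.

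We prove Theorem~\ref{t:main} in two steps. The first produces virtually special Dehn fillings. It does not need cocompactness.

\begin{thmA}\label{t:fill}
Let $G$ be hyperbolic relative to residually finite subgroups. Suppose that $G$ has a peripherally separable action on a CAT$(0)$ cube complex such that
\begin{enumerate}
\item the hyperplane stabilizers are finitely generated and relatively quasi-convex; and
\item the cell stabilizers are virtually special, and the infinite ones fall into finitely many conjugacy classes.
\end{enumerate}
Then $G$ has arbitrarily long peripherally finite fillings which are hyperbolic and virtually special.
\end{thmA}

For proper cocompact actions such fillings were found in \cite{GM22}. We borrow from that paper the idea of merging hyperplanes into larger walls by counting crossings modulo $2$ (compare \cite{AGM,Wise}). Our analysis of the resulting stabilizers is different.

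The second step undoes the filling.

\begin{thmA}\label{t:unfill}
Let $(G,\mc P)$ be relatively hyperbolic, with each $P\in\mc P$ virtually special. There is a finite set $\Phi\subset G\smallsetminus\{1\}$ with the following property. If one Dehn filling whose filling kernels avoid $\Phi$ is virtually special, then $G$ is virtually special.
\end{thmA}

The closest earlier result that we know is the ``filling criterion'' of \cite{OAI}. It assumes arbitrarily long virtually special fillings, and it requires $G$ to be hyperbolic, coherent, locally indicable, of cohomological dimension at most two, and acyclic over its Linnell division ring. Its proof goes through virtual fibering. Theorem~\ref{t:unfill} needs none of these hypotheses. Like \cite{OAI}, we use intermediate quotients and the free product structure of the kernel of a filling. The new ingredient is that quasi-convex walls lift through a long filling, however large their quasi-convexity constants are.

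\begin{proof}[Proof of Theorem \ref{t:main}]
The hyperplane stabilizers are relatively quasi-convex by Theorem~\ref{t:QC}. Each acts cocompactly on its hyperplane with finitely generated vertex stabilizers, so each is finitely generated. Virtually special groups are residually finite, so Theorem~\ref{t:fill} gives a virtually special filling whose filling kernels avoid $\Phi$. Now apply Theorem~\ref{t:unfill}.
\end{proof}

Theorem~\ref{t:unfill} also removes from Einstein's relative Malnormal Special Quotient Theorem \cite[Theorem 2]{Einstein} the assumption that the filled peripheral subgroups are hyperbolic.

\begin{corA}\label{c:MSQT}
Let $(G,\mc P)$ be relatively hyperbolic with $G$ virtually special. There are finite-index subgroups $\dot P\lhd P$, for $P\in\mc P$, such that every filling with $N_P\le\dot P$ and $P/N_P$ virtually special for all $P$ is virtually special.
\end{corA}

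Section~\ref{s:background} collects the results we quote, and Section~\ref{s:QC} proves Theorem~\ref{t:QC}. In Section~\ref{s:lift} we lift subgroups and walls through fillings. Theorem~\ref{t:fill} is proved in Section~\ref{s:fill}, and Theorem~\ref{t:unfill} and Corollary~\ref{c:MSQT} in Section~\ref{s:unfill}. Two lemmas which involve only hyperbolic geometry are proved in Appendix~\ref{app}.

\subsection{Notation and conventions}
\emph{Virtually special} always means virtually the fundamental group of a \emph{compact} special cube complex \cite{HW08}. In a relatively hyperbolic pair $(G,\mc P)$ the group $G$ is finitely generated and $\mc P$ is finite, so the members of $\mc P$ are finitely generated \cite{Osin06}. We discard finite members of $\mc P$ at the outset, but keep the finite peripheral subgroups created by a filling.

We write $H^g=gHg^{-1}$. An action is \emph{cofinite} if it has finitely many orbits. The \emph{$L$--components} of a subset of a metric space are the classes of the equivalence relation on that subset generated by $d(x,y)\le L$. The subset is \emph{$L$--connected} if there is only one class.

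\subsection{Two applications}\label{ss:examples}
Let $P$ be the fundamental group of a closed fibered hyperbolic $3$--manifold, with fiber group $F$. Let $A$ be a virtually special hyperbolic group containing $F$ as a proper malnormal quasi-convex subgroup. Then $G=P*_FA$ is hyperbolic relative to $P$ \cite{Dahmani}, and hence hyperbolic. The edge group $F$ is distorted, so \cite[Theorem D]{GM23} does not apply to the Bass--Serre tree. However $F$ is parabolic, so all the stabilizers are relatively quasi-convex by Theorem~\ref{t:QC}. They meet $P$ in $P$, $F$ or $\{1\}$, so the action is peripherally separable. As $P$ is virtually special \cite{Agol}, so is $G$, by Theorem~\ref{t:main}.

Next let $G$ be hyperbolic relative to virtually abelian subgroups. Suppose that it acts properly, but perhaps not cocompactly, on a CAT$(0)$ cube complex with relatively quasi-convex hyperplane stabilizers. These are finitely generated, by (Q2) below. Theorems~\ref{t:fill} and~\ref{t:unfill} show that $G$ is virtually compact special.

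\section{Cusped graphs, fillings and walls}\label{s:background}

\subsection{The cusped graph}
Fix a finite symmetric generating set $S$ of $G$ such that $S\cap P$ generates $P$ for each $P\in\mc P$. Let $d_S$ be the word metric. For $A\subset G$, let $\partial A$ be the set of edges of the Cayley graph with exactly one endpoint in $A$. The \emph{frontier} $\Fr A$ is the set of all endpoints of these edges.

The \emph{cusped graph} $\Upsilon$ of \cite{GM08} is obtained from the Cayley graph by attaching a \emph{horoball} to each coset $gP$. The vertices of the horoball are the pairs $(a,n)$ with $a\in gP$ and $n\ge0$, where $(a,0)=a$. A vertical edge joins $(a,n)$ to $(a,n+1)$. A horizontal edge joins $(a,n)$ to $(b,n)$ when $a^{-1}b\ne1$ has length at most $2^n$ over $S\cap P$. We call $n$ the \emph{depth} of $(a,n)$ and put $\rho(a,n)=a$; on $G$ the map $\rho$ is the identity. The \emph{vertical ray} from $(a,n)$ consists of the $(a,n')$ with $n'\ge n$. An \emph{$M$--horoball} is the set of vertices of depth at least $M$ in one horoball.

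The graph $\Upsilon$ is locally finite and hyperbolic. We consider only its vertices, and write $d$ for its metric. Distances are measured in $d$ unless stated otherwise. Let $\delta\ge1$ be an integer such that triangles are $\delta$--thin.

\begin{lemma}\label{l:horo}
\begin{enumerate}
\item A geodesic between two vertices of a horoball lies within $2\delta$ of the vertical rays from these vertices in that horoball.
\item While a geodesic stays at positive depth, its depth cannot increase after having decreased, and it has at most five consecutive horizontal edges. So a vertex of depth $n$ on a geodesic with endpoints in $G$ is within $6n$ of a vertex of depth $0$ on that geodesic.
\item Let $A\subset G$ and let $x,x'$ be adjacent vertices with $\rho(x)\in A$ and $\rho(x')\notin A$. Then $x$ lies in $\Fr A$ or within $1$ of a vertical ray from $\Fr A$.
\end{enumerate}
\end{lemma}

\begin{proof}
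The two rays in (1) eventually become adjacent or equal, and quadrilaterals are $2\delta$--slim. For (2), a subpath which loses depth, moves horizontally and regains depth is shortened by staying at the greater depth. Six horizontal edges can be replaced by two vertical and three horizontal edges. In (3), if $x$ has depth $n>0$, then a path of length at most $2^n$ in the coset joins $\rho(x)$ to $\rho(x')$. It contains some $a\in\Fr A$, and $d(x,(a,n))\le1$.
\end{proof}

For $a,b\in G$ let $I(a,b)$ be the set of elements of $G$ lying on geodesics of $\Upsilon$ from $a$ to $b$. By Lemma~\ref{l:horo}(2) there is a constant $\nu$ such that for all $a,b,c\in G$,
\begin{equation}\label{e:thin}
d_S\bigl(y,\,I(a,c)\cup I(c,b)\bigr)\le\nu\qquad\text{for all }y\in I(a,b).
\end{equation}

A set $E\subset G$ is \emph{$\lambda$--relatively quasi-convex} if $I(a,b)$ lies within $\lambda$ of $E$ for all $a,b\in E$. For subgroups this is the usual notion \cite{Hruska,MMP}. For any $E\subset G$, let $J(E)$ be the union of $E$, the geodesics between points of $E$, and all vertical rays from points of $E$. Any two points of $J(E)$ are joined by three geodesics in $J(E)$, so $J(E)$ is $2\delta$--quasi-convex. If $E$ is $\lambda$--relatively quasi-convex, then Lemma~\ref{l:horo}(2) gives
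\begin{equation}\label{e:hull}
d(x,E)\le6\depth(x)+\lambda\qquad\text{for all }x\in J(E).
\end{equation}
It follows that a subset of $G$ at Hausdorff distance $c$ from $E$ is relatively quasi-convex, with a constant depending only on $\lambda$, $c$ and $\delta$.

We use the following facts from \cite[Theorems 1.2, 1.4, 1.5 and 9.1]{Hruska}.
\begin{itemize}
\item[(Q1)] An intersection of two relatively quasi-convex subgroups is relatively quasi-convex.
\item[(Q2)] If $H$ is relatively quasi-convex, the infinite groups $H\cap P^g$ form finitely many $H$--conjugacy classes. The group $H$ is hyperbolic, and so finitely presented, relative to representatives of these classes, which we call its \emph{peripheral subgroups}. Here $H$ need not be finitely generated.
\item[(Q3)] Undistorted subgroups are relatively quasi-convex. A finitely generated relatively quasi-convex subgroup $H$ is undistorted if each $H\cap P^g$ is undistorted in $P^g$.
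\end{itemize}

\subsection{Dehn fillings}
Normal subgroups $N_P\lhd P$, called \emph{filling kernels}, determine the \emph{filling} $\ov G=G/K$, where $K$ is their normal closure. We also refer to the filling as $K$. It is \emph{peripherally finite} if each $P/N_P$ is finite. A filling $K'$, with filling kernels $N_P'$, \emph{refines} $K$ if $N_P'\le N_P$ for all $P$.

A statement holds for \emph{sufficiently long} fillings if it holds whenever the $N_P$ avoid some fixed finite subset of $G\smallsetminus\{1\}$. It holds for \emph{sufficiently deep} fillings if it holds whenever each $N_P$ lies in some fixed finite-index subgroup of $P$. If each $P$ is residually finite, what holds for sufficiently long fillings holds for sufficiently deep ones.

\begin{theorem}[{\cite{Osin07}, \cite[Section 2]{GM21}, \cite[Theorem 5.1]{Sun}}]\label{t:long}
After increasing $\delta$, the following hold for every $R$ and all sufficiently long fillings.
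\begin{enumerate}
\item Each $P/N_P$ embeds in $\ov G$. The quotient $K\backslash\Upsilon$ is, up to loops and multiple edges, the cusped graph of $(\ov G,\{P/N_P\})$, and its triangles are $\delta$--thin. If each $P/N_P$ is hyperbolic, so is $\ov G$.
\item The map $\Upsilon\to K\backslash\Upsilon$ sends the $R$--ball about each point of $G$ isometrically onto the $R$--ball about its image.
\item $K$ is the free product of the groups $N_P^t$, where $P\in\mc P$ and $t$ runs over a suitable left transversal of $PK$ in $G$.
\end{enumerate}
\end{theorem}

For each $R$ fix a finite set whose avoidance guarantees these conclusions. We call a filling \emph{$R$--long} if its filling kernels avoid this set. Refinements of $R$--long fillings are $R$--long.

\begin{theorem}[{\cite[Propositions 4.5--4.7]{GM21}}]\label{t:wide}
Suppose each $P\in\mc P$ is residually finite. Let $H\le G$ be finitely generated and relatively quasi-convex, with each $H\cap P^g$ separable in $P^g$. There is $\lambda$ such that, for any finite $\Omega\subset G\smallsetminus H$ and all sufficiently deep fillings:
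\begin{enumerate}
\item the image $\ov H$ of $H$ is $\lambda$--relatively quasi-convex in $\ov G$;
\item $\ov H$ is the filling of $H$ with filling kernels $H\cap N_P^g$, where $H\cap P^g$ runs over the peripheral subgroups of $H$; and
\item $\Omega\cap HK=\emptyset$.
\end{enumerate}
\end{theorem}

In \cite{GM21} this is stated for sufficiently long and $H$--wide fillings. Wideness asks that finitely many given elements of $P^g\smallsetminus H$ lie outside $(H\cap P^g)N_P^g$, for finitely many $g$. By separability this holds for sufficiently deep fillings.

\begin{theorem}[{\cite[Theorem 2]{Einstein}}]\label{t:einstein}
If $(G,\mc P)$ is relatively hyperbolic and $G$ is virtually special, then all sufficiently deep peripherally finite fillings are hyperbolic and virtually special.
\end{theorem}

\subsection{Walls}\label{ss:walls}
Let $\Gamma$ be a group with a finite generating set. A \emph{wall} is a partition $w=\{A,\Gamma\smallsetminus A\}$ into non-empty sets whose stabilizer acts cofinitely on $\Fr w:=\Fr A$. We call $\partial A$ the \emph{boundary} of $w$. Any subgroup of $\Stab(w)$ acting cofinitely on $\Fr w$ has finite index. Given a presentation of $\Gamma$, a set of edges has the form $\partial A$ exactly when every relator loop traverses it an even number of times.

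A \emph{wall system} $\mc W$ is a finite union of $\Gamma$--orbits of walls. Each point lies in finitely many of their frontiers, so the number $d_{\mc W}(a,b)$ of walls separating $a$ from $b$ is finite. Sageev's construction gives an action of $\Gamma$ on a CAT$(0)$ cube complex $X(\mc W)$; see \cite{HrW}. The hyperplanes correspond to the walls, and there is an equivariant map from $\Gamma$ to the vertex set which pulls the combinatorial metric back to $d_{\mc W}$.

A subgroup is \emph{$\mc W$--elliptic} if it is bounded for $d_{\mc W}$. A group with a bounded orbit in a CAT$(0)$ cube complex stabilizes a cube \cite{Roller}, so the elliptic subgroups are the subgroups of cell stabilizers of $X(\mc W)$.

Conversely, let $\Gamma$ act on a CAT$(0)$ cube complex with a base vertex $v$. A hyperplane $W$ which separates the orbit $\Gamma v$ induces a partition of $\Gamma$, whose frontier we denote by $F_W$. We have $g\in F_W$ exactly when $g^{-1}W$ separates $v$ from $sv$ for some generator $s$. This proves the following.

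\begin{lemma}\label{l:FW}
Each element of $\Gamma$ lies in $F_W$ for only finitely many $W$. There are finitely many orbits of hyperplanes separating $\Gamma v$, and $\Stab(W)$ acts cofinitely on $F_W$. In particular the induced partitions form a wall system.
\end{lemma}

\begin{theorem}\label{t:hyp}
Let $\Gamma$ be hyperbolic.
\begin{enumerate}
\item If $\Gamma$ is virtually special, then so are its quasi-convex subgroups, and $\Gamma$ has a wall system with quasi-convex stabilizers whose elliptic subgroups are finite.
\item If $\Gamma$ has a wall system with quasi-convex stabilizers whose quasi-convex elliptic subgroups are virtually special, then $\Gamma$ is virtually special.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), $\Gamma$ acts properly and cocompactly on a CAT$(0)$ cube complex \cite[Lemma 7.14]{Wise}, and Lemma~\ref{l:FW} gives the walls. The assertion on subgroups follows from the existence of cocompact convex cores \cite{SW} and from \cite{HW08}. In (2), the action on the dual complex is cocompact \cite{Sageev,HrW}, so \cite[Theorems A and D]{GM23} apply.
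\end{proof}

\section{Relative quasi-convexity of stabilizers}\label{s:QC}

A cell stabilizer contains an intersection of finitely many vertex stabilizers with finite index. So by (Q1), relative quasi-convexity of vertex stabilizers is equivalent to that of cell stabilizers. The next two propositions complete the proof of Theorem~\ref{t:QC}.

\subsection{From hyperplanes to cells}

\begin{proposition}\label{p:hypcell}
Let $(G,\mc P)$ be relatively hyperbolic, and let $G$ act on a CAT$(0)$ cube complex, not necessarily cocompactly. If the hyperplane stabilizers are relatively quasi-convex, so are the cell stabilizers.
\end{proposition}

\begin{proof}
Take any vertex $v$ as base vertex. By Lemma~\ref{l:FW} the sets $F_W$ are $\lambda$--relatively quasi-convex for a single $\lambda$. Let $a,b\in\Stab(v)$ and let $y\in G$ lie on a geodesic $\gamma$ from $a$ to $b$.

Suppose $W$ separates $yv$ from $v$. By Lemma~\ref{l:horo}(3), each of the two parts into which $y$ divides $\gamma$ comes within $1$ of $J(F_W)$. Hence $d(y,J(F_W))\le4\delta+1$, and \eqref{e:hull} gives $d(y,F_W)\le R:=7(4\delta+1)+\lambda$.

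Translating by $y^{-1}$, every hyperplane which separates $v$ from $y^{-1}v$ belongs to the finite set of hyperplanes $W$ with $d(1,F_W)\le R$. A vertex is determined by the hyperplanes separating it from $v$. So $y^{-1}v$ lies in a finite set independent of $a$ and $b$. Thus $y$ lies in one of finitely many cosets $\Stab(v)g$, and is at bounded distance from $\Stab(v)$.
\end{proof}

\subsection{From cells to hyperplanes}
Here we follow the strategy of \cite[Section 3]{GM23}, with Lemma~\ref{l:chain} in place of the quasi-convexity criterion used there.

\begin{proposition}
Let $(G,\mc P)$ be relatively hyperbolic, and let $G$ act cocompactly on a CAT$(0)$ cube complex $X$. If the edge stabilizers are relatively quasi-convex, so are the hyperplane stabilizers.
\end{proposition}

\begin{proof}
The stabilizer $H$ of a hyperplane $W$ acts cocompactly on $W$. The vertices of $W$ are the edges of $X$ dual to $W$, and their $G$--stabilizers lie in $H$. Choose a finite set $\mc E$ of representatives for the $H$--orbits of these vertices. For a vertex $e$ of $W$ put $Y(e)=\{h\in H\mid h^{-1}e\in\mc E\}$. This is a left coset of the stabilizer of a member of $\mc E$, so the $Y(e)$ are uniformly relatively quasi-convex. By cocompactness, $d_S(Y(e),Y(e'))$ is uniformly bounded for adjacent $e,e'$.

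Fix $e_0\in\mc E$. Given $h\in H$, take a geodesic $e_0,\dots,e_n=he_0$ in the $1$--skeleton of $W$. Put $x_0=1$ and $x_{n+1}=h$, and for $1\le i\le n$ choose $x_i\in Y(e_i)$ at bounded distance from $Y(e_{i-1})$. Then $I(x_i,x_{i+1})$ lies in a uniform neighborhood of $Y(e_i)$.

Orbit maps $(G,d_S)\to X$ are Lipschitz and $W$ is convex. Hence $|i-j|\le c(d_S(y,y')+1)$ for $y\in Y(e_i)$ and $y'\in Y(e_j)$, with $c$ independent of $h$. By Lemma~\ref{l:chain}, $I(1,h)$ lies in a uniform neighborhood of $H$.
\end{proof}

\section{Lifting through a Dehn filling}\label{s:lift}

The quasi-convexity constant of a subgroup of $\ov G$ may be far larger than the scale at which $\ov G$ resembles $G$. However, the union of the geodesics between its points has a quasi-convexity constant depending only on $\delta$. This can be detected at a small scale, and so it passes to preimages.

The group $G$ is finitely presented relative to $\mc P$. Fix an integer $L_0\ge100\delta$ and a presentation of $G$ over $S$ in which each relator either has length at most $L_0$ or is a word over some $S\cap P$. Every filling has a presentation of the same kind.

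\subsection{Lifting hulls}\label{ss:hulls}
Let $L,M\ge L_0$ be integers, let $K$ be an $(M+2L)$--long filling, and let $K'$ refine $K$. We allow $K'=\{1\}$. Put $G'=G/K'$ and $\ov G=G/K$, with cusped graphs $\Upsilon'$ and $\ov\Upsilon$. We write $q$ for both maps $G'\to\ov G$ and $\Upsilon'\to\ov\Upsilon$. The latter preserves depth, and paths lift along it. It is an isometry on the $(M+2L)$--ball about each point of $G'$.

Let $\ov H\le\ov G$ be relatively quasi-convex, acting cofinitely on a non-empty set $\ov F\subset\ov G$. Let $J_M(\ov F)$ be the union of $J(\ov F)$ and all $M$--horoballs which meet it, and put
\[ Z=q^{-1}\bigl(J_M(\ov F)\bigr). \]
Distinct $M$--horoballs are disjoint, so $Z$ contains every $M$--horoball that it meets.

\begin{lemma}\label{l:lift}
Let $Y$ be an $L$--component of $Z$, and let $H_Y$ be its stabilizer in $q^{-1}(\ov H)$.
\begin{enumerate}
\item $Y$ is $6\delta$--quasi-convex.
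\item $H_Y$ is relatively quasi-convex and acts cofinitely on $Y\cap G'$.
\item If $P'$ is a conjugate of a peripheral subgroup of $G'$ and $H_Y\cap P'$ is infinite, then $H_Y$ contains $P'\cap\ker q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each point of $J_M(\ov F)$ is joined to $\ov F$ by at most four geodesics inside $J_M(\ov F)$: three in an $M$--horoball and one in $J(\ov F)$. Any two points are therefore joined by at most nine, and $J_M(\ov F)$ is connected and $4\delta$--quasi-convex.

Let $x,y\in Z$ with $d(x,y)\le L$. If $\depth(x)\ge M+L$, then $x$ and $y$ lie in one $M$--horoball, and $[x,y]$ lies within $2\delta$ of $Z$ by Lemma~\ref{l:horo}(1). Otherwise $[x,y]$ lies in the $(M+2L)$--ball about $\rho(x)$. Its image is then a geodesic with endpoints in $J_M(\ov F)$, so $[x,y]$ lies within $4\delta$ of $Z$. Lemma~\ref{l:local} now gives (1).

A vertex of $J_M(\ov F)$ of depth at most $6\delta$ lies in $J(\ov F)$. By \eqref{e:hull} there are finitely many $\ov H$--orbits of such vertices. Hence $H_Y$ acts cofinitely on the vertices of $Y$ of depth at most $6\delta$. By (1), the non-empty set $Y\cap G'$ is therefore relatively quasi-convex, and (2) follows.

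In (3), $Y$ contains infinitely many points at bounded distance from the coset stabilized by $P'$. By Lemma~\ref{l:horo}(1), geodesics between these points go arbitrarily deep into the horoball of $P'$. By (1), $Y$ meets, and so contains, the corresponding $M$--horoball. The group $P'\cap\ker q$ preserves both this $M$--horoball and $Z$, so it preserves $Y$.
\end{proof}

\begin{lemma}\label{l:cut}
Let $A\subset G'$ satisfy $q(\Fr A)\subset\ov F$, and let $Y$ be an $L$--component of $Z$ meeting $\Fr A$. The edges of $\partial A$ with endpoints in $Y$ form the boundary of a partition of $G'$. Two points of $G'$ lie on the same side of it if they are joined by a path in $\Upsilon'$ which stays at distance at least $2$ from $Y$.
\end{lemma}

\begin{proof}
The points of $\Fr A$ on a given relator loop lie in a single $L$--component of $Z$. For loops of length at most $L_0$ this is clear. For a loop in a peripheral coset, the vertical rays from these points lie in $Z$ and eventually become adjacent. So each relator loop traverses the given edges an even number of times. The last assertion follows from Lemma~\ref{l:horo}(3), since $Y$ contains the vertical rays from $Y\cap\Fr A$.
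\end{proof}

\subsection{Shrinking parabolic subgroups}
The parabolic subgroups of $H_Y$ may be infinitely generated. The next lemma lets us shrink them. The amalgam in its proof is the one used by Osin in \cite[Theorem 2.44]{Osin06}.

\begin{lemma}\label{l:shrink}
Let $H$ be a relatively quasi-convex subgroup of a relatively hyperbolic pair $(G,\mc P)$, with peripheral subgroups $D_1,\dots,D_k$. Let $\Omega\subset H$ be finite. There are finite sets $\Omega_i\subset D_i$ with the following property. For any subgroups $E_i\le D_i$ containing $\Omega_i$, there is a relatively quasi-convex $H'\le H$ containing $\Omega$ such that every infinite $H'\cap P^g$ is conjugate to some $E_i$.
\end{lemma}

\begin{proof}
Take a finite relative presentation $H=\langle T,D_1,\dots,D_k\mid\mc R\rangle$ with $\Omega\subset T=T^{-1}$. Let $\Omega_i$ contain the letters from $D_i$ which occur in $\mc R$, and let $H'$ be generated by $T$ and the $E_i$.

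Each $E_i$ embeds in $\langle T,E_1,\dots,E_k\mid\mc R\rangle$, because it embeds in $H$. Amalgamating this group with each $D_i$ along $E_i$ gives $H$. So this group is $H'$, and $H$ acts on a Bass--Serre tree with vertices $hH'$ and $hD_i$. An infinite group $H'\cap P^g$ has the form $H'\cap D_i^h$ with $h\in H$, and fixes the segment from $H'$ to $hD_i$. Stabilizers of distinct vertices of the second kind have finite intersection. So the segment is a single edge, and $H'\cap P^g$ is conjugate to $E_i$.

In the rest of the proof we use the word metric. Choose $\sigma$ so that $I(1,h)$ lies within $\sigma$ of $H$ for $h\in H$, and $I(1,t)$ lies within $\sigma$ of $\{1,t\}$ for $t\in T\cup\bigcup D_i$. The latter is possible by Lemma~\ref{l:horo}(1), since each $D_i$ lies in a bounded neighborhood of a peripheral coset. Enlarge the $\Omega_i$ so that $H'$ must contain the finitely many elements of $H$ of length at most $2\sigma+\nu$.

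We show that $I(1,h)$ lies within $\sigma$ of $H'$ for $h\in H'$, by induction on the length of $h$ over $T\cup\bigcup E_i$. Suppose this holds for $h$, let $t$ be one of these generators, and let $y\in I(1,ht)$. By \eqref{e:thin}, $y$ is within $\sigma+\nu$ of $H'$. It is also within $\sigma$ of some $h_0\in H$. Then $h_0$ is within $2\sigma+\nu$ of $H'$, so $h_0\in H'$.
\end{proof}

\subsection{Lifting walls}
Say that a family $\mc C$ of subgroups \emph{exhausts} a group $B$ if every finite subset of $B$ lies in a subgroup of $B$ belonging to $\mc C$.

\begin{proposition}\label{p:walls}
Let $K$ be $3L_0$--long, let $K'$ refine $K$, and suppose $G'=G/K'$ is finitely presented. Let $\mc C$ be a conjugation-invariant family of subgroups of $G'$ which, for each $P\in\mc P$, exhausts every subgroup of $P/N_P'$ containing $N_P/N_P'$. For any wall system $\ov{\mc W}$ on $\ov G$ with relatively quasi-convex stabilizers, there is a wall system $\mc W$ on $G'$ such that:
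\begin{enumerate}
\item the wall stabilizers are relatively quasi-convex, and each infinite intersection of a wall stabilizer with a conjugate of a peripheral subgroup has a finite-index subgroup in $\mc C$; and
\item $q$ sends $\mc W$--elliptic subgroups to $\ov{\mc W}$--elliptic subgroups.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ov w\in\ov{\mc W}$ have stabilizer $\ov H$, and let $A\subset G'$ be the preimage of one side of $\ov w$. The group $\widehat H=q^{-1}(\ov H)$ acts cofinitely on $\Fr A$. Let $\ell\ge1$ bound the lengths of the relators in a finite presentation of $G'$. For any union of $\ell$--components of $\Fr A$, the edges of $\partial A$ with endpoints in that union form the boundary of a partition.

Let $E$ be an $\ell$--component of $\Fr A$. Its stabilizer $H_E$ in $\widehat H$ acts freely and cofinitely on the $\ell$--connected set $E$, so it has a finite generating set $\Omega$. Apply Subsection~\ref{ss:hulls} with $L=M=L_0$, taking for $\ov F$ a neighborhood of $\ov H$ in $\ov G$ which contains the images of paths in the Cayley graph from $1$ to the elements of $\Omega$. The component $Y$ containing $1$ then contains $\Omega$, so $H_E\le H_Y$.

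By Lemma~\ref{l:lift}(3), $\mc C$ exhausts the peripheral subgroups of $H_Y$. Lemma~\ref{l:shrink} gives a relatively quasi-convex group $H'$, with $H_E\le H'\le H_Y$, whose peripheral subgroups lie in $\mc C$. Let $w_E$ be the wall whose boundary consists of the edges of $\partial A$ with endpoints in $H'E$. Its stabilizer contains $H'$ with finite index. Since $H_E\le H'$, the distinct $\widehat H$--translates of $H'E$ partition $\widehat HE$.

Do this for one $E$ in each $\widehat H$--orbit and one $\ov w$ in each $\ov G$--orbit. Let $\mc W$ consist of the translates of the resulting walls. Then (1) holds.

For each $\ov u\in\ov{\mc W}$, the boundary of $q^{-1}(\ov u)$ is now a disjoint union of boundaries of walls in $\mc W$, which we call the pieces of $\ov u$. If $\ov u$ separates $q(a)$ from $q(b)$, then by parity one of its pieces separates $a$ from $b$. A wall $w$ is a piece of boundedly many $\ov u$, because $q(\Fr w)\subset\Fr\ov u$ for each of them. So $d_{\ov{\mc W}}(q(a),q(b))$ is at most a constant times $d_{\mc W}(a,b)$, which gives (2).
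\end{proof}

\section{Virtually special fillings}\label{s:fill}

In this section we prove Theorem~\ref{t:fill}. We turn the hyperplanes into walls in a hyperbolic filling, and show that each one-ended quasi-convex elliptic subgroup comes from a cell stabilizer of the original action.

\subsection{One-ended subgroups}
Fix $r\ge\delta$, depending only on $\delta$, so that geodesic triangles with some ideal vertices are $r$--slim, and rays with a common endpoint have subrays within Hausdorff distance $r$. Put $\kappa=12r$.

Let $G'$ be a peripherally finite filling satisfying Theorem~\ref{t:long}(1), with cusped graph $\Upsilon'$. Let $V\le G'$ be quasi-convex and one-ended. The inclusion $G'\to\Upsilon'$ is a quasi-isometric embedding, so the limit set $\Lambda\subset\partial\Upsilon'$ of $V$ is connected and has more than one point. Call a bi-infinite geodesic with both ends in $\Lambda$ a \emph{line}. Lines lie in a bounded neighborhood of $V$. A horoball has only finitely many vertices of each depth, so any geodesic ray converging to a point of $\Lambda$ has infinitely many vertices of depth $0$.

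Let $\Theta$ be the $V$--invariant set of elements of $G'$ within $r$ of some line. The point of the next lemma is that $\kappa$ depends neither on $V$ nor on the filling.

\begin{lemma}\label{l:conn}
The set $\Theta$ is $\kappa$--connected.
\end{lemma}

\begin{proof}
We first show that successive vertices $a,b$ of depth $0$ on a line $\gamma$ lie in one $\kappa$--component. If $\gamma$ has depth at most $\delta$ between them, then $d(a,b)\le12\delta$ by Lemma~\ref{l:horo}(2). Otherwise choose $z$ between them with $\depth(z)>\delta$.

The \emph{exit} of a geodesic ray from $z$ to a point $\xi\in\Lambda$ is its first vertex of depth $0$. Such a ray lies within $r$ of the union of $\gamma$ and another line, so its exit belongs to $\Theta$. All exits lie in one finite coset, so they are reached by some time $t_0$.

If $\xi'$ is equal or sufficiently close to $\xi$, then any two rays from $z$ to $\xi$ and $\xi'$ are $\delta$--close at all times up to $t_0$. When one of them exits, the other has depth at most $\delta<\depth(z)$. By Lemma~\ref{l:horo}(2) it exits within $6\delta$ further steps, so the exits are at most $7\delta$ apart. Thus the $\kappa$--component containing the exit is a well-defined, locally constant function of $\xi$. As $\Lambda$ is connected, this function is constant. Both $a$ and $b$ are exits, which proves the assertion.

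By Lemma~\ref{l:horo}(2), a point of $G'$ within $r$ of a line is within $7r$ of a vertex of depth $0$ on that line. Hence lines with a common end determine the same $\kappa$--component. Any two lines each share an end with some third line, so all lines determine the same component. It contains every point of $\Theta$.
\end{proof}

\subsection{Choosing the filling and the walls}
Now let $G$ act on $X$ as in Theorem~\ref{t:fill}, and fix a base vertex $v$. Below, $W$ ranges over the hyperplanes separating $Gv$. The cell stabilizers are relatively quasi-convex by Proposition~\ref{p:hypcell}.

Since hyperplane stabilizers are finitely generated, we can choose $L\ge L_0$ so that every $F_W$ is $L$--connected. By Theorem~\ref{t:wide}(1) there is $\lambda$ so that the images $\ov F_W$ of the $F_W$ are $\lambda$--relatively quasi-convex in all sufficiently deep fillings. Choose $\kappa'$ so that $d(a,b)\le\kappa$ implies $d_S(a,b)\le\kappa'$ for $a,b\in G$. Put
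\[ r_1=r+10\delta,\qquad \Delta=7r_1+\lambda, \]
and fix an integer $M>\max\{L_0,r_1\}$.

Every sufficiently deep peripherally finite filling $K$ has the following properties.
\begin{itemize}
\item[(F1)] It is $(M+2L)$--long, and each $\ov F_W$ is $\lambda$--relatively quasi-convex.
\item[(F2)] If $k\in K$ and $kW\ne W$, then $d(F_W,kF_W)>2\Delta+\kappa'$.
\item[(F3)] In each peripherally finite refinement of $K$, the image of each cell stabilizer is hyperbolic and virtually special.
\end{itemize}
For (F2), it suffices to treat finitely many $W$. With $H=\Stab(W)$, the elements $g$ with $d(F_W,gF_W)\le2\Delta+\kappa'$ form finitely many double cosets $HgH$. Theorem~\ref{t:wide}(3) keeps $K$ out of all of them except $H$.

For (F3), it suffices to treat finitely many infinite cell stabilizers. Their images are the fillings described in Theorem~\ref{t:wide}(2). By peripheral separability these fillings can be made as deep as we wish, so Theorem~\ref{t:einstein} applies.

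Fix such a $K$. Let $N_P'$ be the subgroup of $N_P$ generated by squares. It is normal and of finite index in $P$. Let $G'=G/K'$ be the corresponding filling, which is hyperbolic and can be made arbitrarily long. We will prove that $G'$ is virtually special.

For $g\in G$, let $\chi_W(g)\in\mathbb Z/2$ be the parity of the number of hyperplanes in the orbit $KW$ which separate $v$ from $gv$. For $h\in\Stab(W)K$ we have
\[ \chi_W(hg)=\chi_W(h)+\chi_W(g). \]
So $\chi_W$ is a homomorphism on $K$, and it vanishes on $K'$, which is generated by squares of elements of $K$. Thus $\chi_W$ descends to $G'$. It defines a partition of $G'$ which is invariant under the image of $\Stab(W)K$. By (F2), the frontier of this partition is the image of $KF_W$.

Apply Subsection~\ref{ss:hulls} with $\ov F=\ov F_W$ and with $\ov H$ the image of $\Stab(W)$. The image of $F_W$ in $G'$ lies in a single $L$--component $Y_W$ of $Z$. Let $w_W$ be the partition obtained from $\chi_W$ and $Y_W$ by Lemma~\ref{l:cut}. By Lemma~\ref{l:lift}(2) and (Q3), it is a wall with quasi-convex stabilizer. The construction is equivariant, so the $w_W$ form a wall system $\mc W$ on $G'$.

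If $g\in G$ has image $g'\in G'$, then
\begin{equation}\label{e:far}
d(g,KF_W)>\Delta\quad\Longrightarrow\quad d(g',Y_W)>r_1.
\end{equation}
Indeed, a point of $Y_W$ within $r_1$ of $g'$ has depth at most $r_1<M$, so it maps into $J(\ov F_W)$. Then \eqref{e:hull} gives $d(q(g'),\ov F_W)\le7r_1+\lambda$.

\subsection{Elliptic subgroups}
Let $V\le G'$ be quasi-convex, one-ended and $\mc W$--elliptic, and let $\Theta$ be as in Lemma~\ref{l:conn}.

\begin{lemma}\label{l:side}
The points $y\in\Theta$ with $d(y,Y_W)>r_1$ all lie on the same side of $w_W$.
\end{lemma}

\begin{proof}
The group $V$ stabilizes a cube of $X(\mc W)$. Let $x$ be a vertex of this cube, and let $\Sigma$ be the finite set of walls which separate the image of $1$ from some vertex of the cube. For $g\in V$, every wall separating the image of $g$ from $x$ lies in $g\Sigma$. So the elements of $V$ on the side of $w_W$ opposite to $x$ lie at bounded distance from $\Fr w_W\subset Y_W$. It therefore suffices to find, for $y$ as in the statement, elements of $V$ on the same side as $y$ which are arbitrarily far from $Y_W$.

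Choose $y'$ on a line with $d(y,y')\le r$. A geodesic $[y,y']$ stays more than $10\delta$ from $Y_W$. Recall that $Y_W$ is $6\delta$--quasi-convex. If both halves of the line starting at $y'$ came within $8\delta$ of $Y_W$, a slim quadrilateral would give $d(y',Y_W)\le10\delta$. So one half $\gamma$ stays more than $8\delta$ from $Y_W$.

The distance from $\gamma(t)$ to $Y_W$ tends to infinity. Otherwise $\gamma$ would have arbitrarily long subsegments with endpoints at bounded distance from $Y_W$, and their midpoints would be within $8\delta$ of $Y_W$. Since $\gamma$ lies in a bounded neighborhood of $V$, we may follow $[y,y']$, then $\gamma$ for a long time, and then a path of bounded length to an element of $V$. By Lemma~\ref{l:cut} this element is on the same side as $y$.
\end{proof}

\begin{proposition}\label{p:elliptic}
The group $V$ lies in the image of a cell stabilizer of $X$.
\end{proposition}

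\begin{proof}
Let $\widetilde\Theta$ be a $\kappa$--component of the preimage of $\Theta$ in $G$, and let $\widetilde V$ be its stabilizer in the preimage of $V$. By Lemma~\ref{l:conn} and path lifting, $\widetilde\Theta$ maps onto $\Theta$. Hence $\widetilde V$ maps onto $V$.

We claim that, for each $W$, the vertices $yv$ with $y\in\widetilde\Theta$ and $d(y,F_W)>\Delta$ all lie on one side of $W$. If not, take a shortest sequence $y_0,\dots,y_n$ in $\widetilde\Theta$, with steps at most $\kappa$, such that $y_0$ and $y_n$ are more than $\Delta$ from $F_W$ and $W$ separates $y_0v$ from $y_nv$. By minimality the other terms are within $\Delta$ of $F_W$. Join consecutive terms by paths of length at most $\kappa'$ in the Cayley graph, obtaining a path $\alpha$.

The path $\alpha$ meets $F_W$ and lies within $\Delta+\kappa'$ of it. By (F2), it stays more than $\Delta$ from $kF_W$ whenever $k\in K$ and $kW\ne W$. Thus $\chi_W$ changes an odd number of times along $\alpha$, always across an edge with endpoints in $F_W$. So $w_W$ separates the images of $y_0$ and $y_n$. By \eqref{e:far} these images are more than $r_1$ from $Y_W$. This contradicts Lemma~\ref{l:side} and proves the claim.

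If $y,y'\in\widetilde\Theta$ and $W$ separates $yv$ from $y'v$, the claim shows that $F_W$ comes within $\Delta$ of $y$ or of $y'$. By Lemma~\ref{l:FW} the number of such $W$ is bounded independently of $y$ and $y'$. So $\widetilde V$ has a bounded orbit in $X$, and stabilizes a cube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fill}]
A group $V$ as above is undistorted in $G'$, hence in the image of a cell stabilizer which contains it. It is virtually special by (F3) and Theorem~\ref{t:hyp}(1).

An arbitrary quasi-convex $\mc W$--elliptic subgroup splits as a finite graph of groups with finite edge groups and with finite or one-ended vertex groups \cite{Dunwoody}. The vertex groups are quasi-convex and elliptic, hence virtually special. So the subgroup is virtually special, by \cite[Theorem D]{GM23} applied to the Bass--Serre tree. Theorem~\ref{t:hyp}(2) now shows that $G'$ is virtually special.
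\end{proof}

\section{Undoing a filling}\label{s:unfill}

We prove Theorem~\ref{t:unfill} with $\Phi$ the finite set which defines $3L_0$--long fillings. Starting from one virtually special filling we construct several more, and we cubulate a finite-index subgroup of $G$ by lifting walls from them.

\subsection{Refining a virtually special filling}

\begin{lemma}\label{l:refine}
Let $K$ be peripherally finite and $3L_0$--long, with $G/K$ virtually special. If $K'$ refines $K$ and each $P/N_P'$ is virtually free (possibly finite), then $G/K'$ is hyperbolic and virtually special.
\end{lemma}

\begin{proof}
Both fillings are hyperbolic. Apply Proposition~\ref{p:walls} to a wall system on $G/K$ given by Theorem~\ref{t:hyp}(1), with $\mc C$ the family of finitely generated subgroups. Finitely generated subgroups of virtually free groups are undistorted. So, by (Q2) and (Q3), we obtain a wall system on $G/K'$ with quasi-convex stabilizers.

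A quasi-convex elliptic subgroup has finite image in $G/K$, so it is virtually a finitely generated subgroup of $K/K'$. By Theorem~\ref{t:long}(3), $K/K'$ is a free product of copies of the finitely generated virtually free groups $N_P/N_P'$. Its finitely generated subgroups are therefore virtually free, and Theorem~\ref{t:hyp}(2) applies.
\end{proof}

Suppose now that each $P\in\mc P$ is virtually special, and that some $3L_0$--long filling $\ov G$ is virtually special. The peripheral subgroups of $\ov G$ are residually finite. By Theorem~\ref{t:einstein}, $\ov G$ has a virtually special peripherally finite filling whose filling kernels avoid the images of the sets $\Phi\cap P$. This is a $3L_0$--long peripherally finite filling $K$ of $G$.

Choose a peripherally finite refinement $K'$ of $K$ in which each $N_P'$ is the fundamental group of a compact special cube complex. By Lemma~\ref{l:refine}, $G/K'$ has a torsion-free normal subgroup of finite index. Its preimage $G_0$ is hyperbolic relative to finitely many conjugates of the $N_P'$. For each peripherally finite refinement $K''$ of $K'$, the group $G_0/K''$ is a filling of $G_0$, and it is virtually special by Lemma~\ref{l:refine}. By residual finiteness these fillings of $G_0$ are arbitrarily long. Replacing $G$ by $G_0$, and choosing $S$, $\delta$ and $L_0$ afresh, we may assume the following.

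\begin{sa}
Each $P\in\mc P$ acts freely on a CAT$(0)$ cube complex $C_P$ with compact special quotient. The filling $K$ is peripherally finite and $3L_0$--long, and $G/K$ is virtually special.
\end{sa}

Note that $G$ is finitely presented, because its peripheral subgroups are.

\subsection{Convex wall systems}
A subgroup $B\le P$ is \emph{convex} if it acts cocompactly on a non-empty convex subcomplex of $C_P$. The cubical neighborhood of a convex subcomplex is convex \cite[Lemma 13.15]{HW08}. So if a convex subgroup acts cofinitely on a set of vertices, it acts cocompactly on the convex hull of that set. In particular, convexity passes to finite-index subgroups and overgroups. A product of two convex subgroups is separable in $P$ \cite[Theorem A.1]{Reyes}.

We call $H\le G$ \emph{convex} if it is relatively quasi-convex and each $H^g\cap P$ is convex in $P$. Such a group is finitely generated, by (Q2). A wall system on $G$ or on $P$ is \emph{convex} if its wall stabilizers are. The next lemma is a variant of the cocompactness theorems in \cite{Sageev,HrW}.

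\begin{lemma}\label{l:cocompact}
If $\mc W$ is a convex wall system on $G$, then $G$ acts cocompactly on $X(\mc W)$. The same holds with $P\in\mc P$ in place of $G$.
\end{lemma}

\begin{proof}
The second assertion is the first for the pair $(P,\{P\})$. Since wall stabilizers are finitely generated, there is $c$ so that the $c$--neighborhood $E_w$ of $\Fr w$ in the word metric spans a connected subgraph, for each $w\in\mc W$. The sets $E_w$ are uniformly relatively quasi-convex.

If $E_w$ and $E_{w'}$ are disjoint, then each lies on one side of the other wall. The two remaining sides intersect in a set with empty boundary, which is therefore empty. So $w$ and $w'$ do not cross.

Let $w_1,\dots,w_n$ cross pairwise, and write $E_i=E_{w_i}$. We show that some element of $G$ is at bounded distance from every $E_i$. Here and below, bounds are independent of $n$ and of the walls. It will follow that there are finitely many orbits of pairwise crossing families. A maximal cube is determined by the hyperplanes crossing it, so this proves the lemma.

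The sets $J(E_i)$ are $2\delta$--quasi-convex and meet pairwise. So some vertex $z$ is within $r_0=r_0(\delta)$ of all of them: take the $J(E_i)$ farthest from $1$, and let $z$ be a point of it nearest to $1$. If $\depth(z)\le r_0$, we are done by \eqref{e:hull}.

Otherwise, after a translation, $z$ lies in the horoball over some $P\in\mc P$, and each $J(E_i)$ meets this horoball. Given $x\in E_i\cap E_j$, let $x'\in P$ be a point of the horoball nearest to $x$. The horoball is quasi-convex, so every geodesic from $x$ to it passes at bounded distance from $x'$. Thus $x'$ is at bounded distance from $J(E_i)$ and $J(E_j)$. By \eqref{e:hull} it is within a fixed distance $R$ of $E_i$ and $E_j$.

Put $U_w=\{p\in P\mid d(p,E_w)\le R\}$. We have shown that the $U_{w_i}$ meet pairwise. There are finitely many $P$--orbits of pairs $(w,p)$ with $p\in U_w$. So there are finitely many $P$--orbits of walls with $U_w\ne\emptyset$, and the convex group $P\cap\Stab(w)$ acts cofinitely on $U_w$. For a fixed vertex $o\in C_P$, the convex hull of $U_wo$ therefore lies in a bounded neighborhood of $U_wo$. By the Helly property for convex subcomplexes \cite{Roller}, the hulls of the $U_{w_i}o$ have a common vertex. This gives an element of $P$ at bounded distance from every $E_i$.
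\end{proof}

\begin{lemma}\label{l:fg}
If $\mc V$ is a convex wall system on $P$, then the cell stabilizers of $X(\mc V)$ are finitely generated.
\end{lemma}

\begin{proof}
After subdividing $X(\mc V)$, we need only consider the stabilizer $Q$ of a vertex $x$. Choose a vertex $o\in C_P$ and a $P$--equivariant map $\psi$ from the vertices of $C_P$ to those of $X(\mc V)$, with $\psi(o)=x$. For a hyperplane $W$ of $X(\mc V)$, let $Z_W$ be the convex hull of those edges of $C_P$ whose endpoints have images separated by $W$. As in Lemma~\ref{l:FW}, there are finitely many orbits of $W$ with $Z_W\ne\emptyset$, and $\Stab(W)$ acts cofinitely on these edges. By convexity it acts cocompactly on $Z_W$. So each vertex of $C_P$ lies in $Z_W$ for only finitely many $W$.

Let $y$ be a vertex on a combinatorial geodesic between points of $Qo$. If $W$ separates $\psi(y)$ from $x$, the geodesic meets $Z_W$ on both sides of $y$, so $y\in Z_W$. Write $y=py_0$, with $y_0$ in a fixed finite set of orbit representatives. The hyperplanes separating $p^{-1}x$ from $\psi(y_0)$ belong to a fixed finite set. So $p$ lies in one of finitely many right cosets of $Q$. Thus $Qo$ is quasi-convex in the $1$--skeleton of $C_P$, and $Q$ is finitely generated.
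\end{proof}

\subsection{Virtually free quotients of the peripheral subgroups}
The hyperplanes of $P\backslash C_P$ are embedded and two-sided. So each $P$--orbit of hyperplanes in $C_P$ is dual to a tree on which $P$ acts cocompactly without inversions. List these trees as $T_{P,1},\dots,T_{P,m}$, adding one-point trees so that $m$ is independent of $P$. The combinatorial distance in $C_P$ is the sum of the distances in these trees.

\begin{lemma}\label{l:tree}
Let $T=T_{P,j}$, and let $Q_1,\dots,Q_k\le P$ be finitely generated groups acting freely on $T$. There is $N'\lhd P$, contained in $N_P$, such that
\begin{enumerate}
\item $P/N'$ is virtually free;
\item $N'\cap Q_i=\{1\}$ for each $i$; and
\item every subgroup of $P$ containing $N'$ is exhausted by convex subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $Q_i$--cocompact subtree $T_i\subset T$. It is locally finite, so it has finitely many $Q_i$--orbits of pairs $e\ne e'$ of adjacent edges. Edge stabilizers are hyperplane stabilizers, so they are convex and hence separable in $P$. There is therefore a finite-index subgroup $N\lhd P$, contained in $N_P$, such that $e'\notin Ne$ for all these pairs. Let $N'$ be generated by the groups $N\cap\Stab(u)$, for $u$ a vertex of $T$.

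As $N'$ is generated by elliptic elements, $N'\backslash T$ is a tree. The group $P/N'$ acts on it cocompactly with finite stabilizers, which proves (1). The map $T_i\to N'\backslash T$ is locally injective, hence injective, which proves (2).

Let $N'\le B\le P$ and let $\Omega\subset B$ be finite. Choose a finite subtree $T_0$ containing a vertex $u_0$ and the set $\Omega u_0$. Let $B'$ be generated by $\Omega$ and the groups $B\cap\Stab(u)$ for $u$ a vertex of $T_0$. Then $B'T_0$ is a subtree, so the vertices of $C_P$ mapping into it span a convex subcomplex. For each vertex $u$ of $T_0$, the group $\Stab(u)$ acts cofinitely on the vertices mapping to $u$, and $B'$ contains a finite-index subgroup of $\Stab(u)$. So $B'$ acts cocompactly on this subcomplex, which proves (3).
\end{proof}

\subsection{Completing the cubulation}
Suppose $K'$ refines $K$ and each $N_P'$ satisfies conclusions (1) and (3) of Lemma~\ref{l:tree}. This holds, for instance, if $K'$ is peripherally finite. By Lemma~\ref{l:refine}, $G/K'$ has a wall system as in Theorem~\ref{t:hyp}(1). Lift it along $G\to G/K'$ using Proposition~\ref{p:walls}, with $\mc C$ the conjugates of convex subgroups of members of $\mc P$. We obtain a convex wall system $\mc W(K')$ on $G$ such that
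\begin{equation}\label{e:finite}
\text{every $\mc W(K')$--elliptic subgroup has finite image in $G/K'$.}
\end{equation}

\begin{proposition}\label{p:parabolic}
There is a convex wall system on $G$ for which no non-trivial parabolic subgroup is elliptic.
\end{proposition}

\begin{proof}
We construct convex wall systems $\mc W_0,\dots,\mc W_m$ with the following property.
\begin{itemize}
\item[$(*_j)$] For each $P\in\mc P$, a $\mc W_j$--elliptic subgroup of $P$ which fixes a vertex in each of $T_{P,j+1},\dots,T_{P,m}$ is trivial.
\end{itemize}
Since $P$ acts freely on $C_P$, we may take $\mc W_0=\emptyset$. The system $\mc W_m$ will be the one required.

Suppose $\mc W_{j-1}$ is given, and fix $P$. Let $\mc V$ consist of the non-trivial partitions of $P$ induced by the walls of $\mc W_{j-1}$ and, through an orbit map, by the edges of $T_{P,j+1},\dots,T_{P,m}$. There are finitely many $P$--orbits of pairs $(w,p)$ with $w\in\mc W_{j-1}$ and $p\in P\cap\Fr w$. Together with Lemma~\ref{l:FW}, this shows that $\mc V$ is a convex wall system, and that each of its walls is induced in boundedly many ways. So a subgroup of $P$ is $\mc V$--elliptic exactly when it is $\mc W_{j-1}$--elliptic and fixes a vertex in each of $T_{P,j+1},\dots,T_{P,m}$.

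By Lemmas~\ref{l:cocompact} and~\ref{l:fg}, the cell stabilizers of $X(\mc V)$ are conjugate to finitely many finitely generated groups $Q_1,\dots,Q_k$. By $(*_{j-1})$ these act freely on $T_{P,j}$. Let $N_P'$ be given by Lemma~\ref{l:tree}.

Doing this for each $P$ gives a refinement $K'$ of $K$. Put $\mc W_j=\mc W_{j-1}\cup\mc W(K')$. A subgroup as in $(*_j)$ is conjugate into some $Q_i$, so it embeds in $P/N_P'\le G/K'$. By \eqref{e:finite} it is finite, and so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unfill}]
Let $\mc W$ be given by Proposition~\ref{p:parabolic}. The cell stabilizers of $X(\mc W)$ form finitely many conjugacy classes by Lemma~\ref{l:cocompact}, and are relatively quasi-convex by Proposition~\ref{p:hypcell}. They meet all parabolic subgroups trivially, so they are finitely generated by (Q2). By Theorem~\ref{t:wide}(2), they all embed in $G/K'$ for some peripherally finite refinement $K'$ of $K$.

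By \eqref{e:finite}, every elliptic subgroup for the convex wall system $\mc W^+=\mc W\cup\mc W(K')$ is finite. By Lemma~\ref{l:cocompact}, $G$ therefore acts properly and cocompactly on $X(\mc W^+)$.

The theorem of Reyes and Groves--Manning (\cite[Theorem 1.2]{Reyes}, \cite[Theorem A]{GM22}) says that such an action is virtually special provided that $H_1\cap P$ and $(H_1\cap P)(H_2\cap P)$ are separable in $P$, for all hyperplane stabilizers $H_1,H_2$ and all $P\in\mc P$. This holds because the groups $H_i\cap P$ are convex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:MSQT}]
The peripheral subgroups of $G$ are residually finite. Choose the $\dot P$ so that Theorems~\ref{t:long}(1) and~\ref{t:einstein} apply to filling kernels contained in them. Let $\ov G$ be a filling as in the statement. It is hyperbolic relative to the virtually special groups $P/N_P$. These are residually finite, so $\ov G$ has arbitrarily long peripherally finite fillings with filling kernels in the groups $\dot P/N_P$. Each of these is a filling of $G$ to which Theorem~\ref{t:einstein} applies, and so is virtually special. Theorem~\ref{t:unfill} shows that $\ov G$ is virtually special.
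\end{proof}

\appendix
\section{Two quasi-convexity criteria}\label{app}

The first lemma is a relative version of the criterion in \cite[Appendix A]{GM23}. As there, the proof plays linear progress against a logarithmic bound. In this lemma and its proof, all distances are in the word metric.

\begin{lemma}\label{l:chain}
Let $(G,\mc P)$ be relatively hyperbolic and let $c\ge1$. Suppose that $Y_0,\dots,Y_n\subset G$ and $x_0,\dots,x_{n+1}\in G$ satisfy:
\begin{enumerate}
\item $I(x_i,x_{i+1})$ lies within $c$ of $Y_i$; and
\item $|i-j|\le c(d_S(y,y')+1)$ whenever $y\in Y_i$ and $y'\in Y_j$.
\end{enumerate}
Then $I(x_0,x_{n+1})$ lies within $c'$ of $\bigcup Y_i$, where $c'$ depends only on $c$ and on the constant $\nu$ in \eqref{e:thin}.
\end{lemma}

\begin{proof}
Let $D$ be the maximum of $d_S(y,Y_i\cup\dots\cup Y_{j-1})$ over all $i<j$ and $y\in I(x_i,x_j)$. Choose $i,j,y$ attaining it, and $i\le k<j$ with $d_S(y,Y_k)=D$. Put
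\[ m=\lceil c(2D+2\nu+1)\rceil,\qquad a=\max\{i,k-m\},\qquad b=\min\{j,k+m+1\}. \]
By \eqref{e:thin}, $y$ is within $2\nu$ of a point $y'$ in $I(x_i,x_a)$, $I(x_a,x_b)$ or $I(x_b,x_j)$. Here the first set is omitted if $a=i$, and the last if $b=j$.

If $y'$ were in the first or last set, it would be within $D$ of some $Y_l$ with $|k-l|>m$. Then $d_S(Y_k,Y_l)\le2D+2\nu$, contradicting (2). So $y'\in I(x_a,x_b)$. Bisecting repeatedly with \eqref{e:thin} and then using (1), we obtain
\[ D\le2\nu+\nu\lceil\log_2(2m+1)\rceil+c. \]
Since $m$ grows linearly with $D$, this bounds $D$ in terms of $c$ and $\nu$.
\end{proof}

The second lemma is a form of the familiar local-to-global principle for quasi-convexity.

\begin{lemma}\label{l:local}
Let $Z$ be a set of vertices in a graph with $\delta$--thin triangles, and let $L\ge100\delta$. Suppose that every geodesic of length at most $L$ with endpoints in $Z$ lies within $4\delta$ of $Z$. Then each $L$--component $Y$ of $Z$ is $6\delta$--quasi-convex.
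\end{lemma}

\begin{proof}
A geodesic of length at most $L$ with endpoints in $Y$ lies within $4\delta$ of $Y$, because points of $Z$ within $4\delta$ of it are within $L$ of an endpoint.

Let $z_0,\dots,z_n\in Y$ have consecutive distances at most $L$. We show by induction on $n$ that every geodesic $\gamma=[z_0,z_n]$ lies within $6\delta$ of $Y$. The case $n=0$ is trivial. For $n>0$, the triangle with vertices $z_0,z_{n-1},z_n$ shows that $\gamma$ lies within $7\delta$ of $Y$.

Given $p\in\gamma$, move along $\gamma$ in each direction for distance $10\delta$, stopping early at an endpoint. Call the resulting points $p^\pm$. Choose $y^\pm\in Y$ within $7\delta$ of $p^\pm$, with $y^\pm=p^\pm$ when $p^\pm$ is an endpoint. The point $p$ is within $2\delta$ of $[p^-,y^-]$, $[y^-,y^+]$ or $[y^+,p^+]$.

If $p$ is within $2\delta$ of $[p^\pm,y^\pm]$, then $d(p,p^\pm)\le9\delta$. So $p^\pm$ is an endpoint, and $d(p,Y)\le2\delta$. Otherwise $p$ is within $2\delta$ of $[y^-,y^+]$, which has length at most $34\delta\le L$. In that case $d(p,Y)\le6\delta$.
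\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

\bibitem{AGM} I. Agol, D. Groves and J. F. Manning, \emph{An alternate proof of Wise's Malnormal Special Quotient Theorem}, Forum Math. Pi 4 (2016).

\bibitem{BW} H. Bigdely and D. T. Wise, \emph{Quasiconvexity and relatively hyperbolic groups that split}, Michigan Math. J. 62 (2013).

\bibitem{Dahmani} F. Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003).

\bibitem{Dunwoody} M. J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985).

\bibitem{Einstein} E. Einstein, \emph{Hierarchies for relatively hyperbolic virtually special groups}, Algebr. Geom. Topol. 25 (2025).

\bibitem{EG} E. Einstein and D. Groves, \emph{Relative cubulations and groups with a 2-sphere boundary}, Compos. Math. 156 (2020).

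\bibitem{EGN} E. Einstein, D. Groves and T. Ng, \emph{Separation and relative quasi-convexity criteria for relatively geometric actions}, arXiv:2110.14682.

\bibitem{GM08} D. Groves and J. F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).

\bibitem{GM21} D. Groves and J. F. Manning, \emph{Quasiconvexity and Dehn filling}, Amer. J. Math. 143 (2021); arXiv:1708.07968.

\bibitem{GM22} D. Groves and J. F. Manning, \emph{Specializing cubulated relatively hyperbolic groups}, J. Topol. 15 (2022); arXiv:2008.13677.

\bibitem{GM23} D. Groves and J. F. Manning, \emph{Hyperbolic groups acting improperly}, Geom. Topol. 27 (2023); arXiv:1808.02325.

\bibitem{HW08} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem{Hruska} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

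\bibitem{HrW} G. C. Hruska and D. T. Wise, \emph{Finiteness properties of cubulated groups}, Compos. Math. 150 (2014).

\bibitem{LR} J.-F. Lafont and L. Ruffoni, \emph{Relative cubulation of relative strict hyperbolization}, with an appendix by D. Groves and J. F. Manning, arXiv:2304.14946.

\bibitem{MMP} J. F. Manning and E. Mart\'inez-Pedroza, \emph{Separation of relatively quasiconvex subgroups}, Pacific J. Math. 244 (2010).

\bibitem{OAI} OpenAI, \emph{Virtual compact specialness of hyperbolic one-relator groups}, preprint, September 25, 2026, \url{https://github.com/openai/math}.

\bibitem{Osin06} D. V. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).

\bibitem{Osin07} D. V. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\bibitem{Reyes} E. Reyes, \emph{On cubulated relatively hyperbolic groups}, Geom. Topol. 27 (2023); arXiv:2003.12702.

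\bibitem{Roller} M. Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Regensburg, 1998.

\bibitem{Sageev} M. Sageev, \emph{Codimension-1 subgroups and splittings of groups}, J. Algebra 189 (1997).

\bibitem{SW} M. Sageev and D. T. Wise, \emph{Cores for quasiconvex actions}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{Sun} B. Sun, \emph{Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems}, J. Algebra 542 (2020).

\bibitem{Wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
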